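\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Stochastic thermodynamics of many-body systems on arbitrary networks:\\ sharp error bounds for the mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the macroscopic stochastic thermodynamics of identical, all-to-all interacting units to $N$ distinct units on an arbitrary weighted network, and we determine its error. The units have smooth transition rates and bounded local fields, and are driven by several reservoirs, nonconservative forces and external protocols. We prove that the cumulant generating function of work and energy currents over a time $T$ differs from a mean-field variational formula by at most $C(1+T)\ln(1+z)/z$ per unit, where $z$ is the effective coordination number. The constant is independent of the network, its size and the duration, and remains finite at phase transitions. The formula obeys the detailed fluctuation theorem exactly, and the same action gives the stochastic entropy of every microstate with the same accuracy. As a consequence, the long-time and large-coordination limits commute. An Ising model shows that an error of order $T/z$ occurs on every network and that the logarithm cannot be removed.
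\end{abstract}
\maketitle

\section{Introduction}

Stochastic thermodynamics assigns work, heat and entropy production to single trajectories of a Markov process \cite{seifert}. For a many-body system their statistics are generated by a matrix of exponentially large dimension, so a reduced description is needed. Herpich, Cossetto, Falasco and Esposito gave one for $N$ identical units with all-to-all interactions \cite{herpich}. Permutation symmetry closes the dynamics on the occupation numbers, and it closes the entropy balance when microstates with equal occupations are equiprobable. As $N\to\infty$, a saddle point of a path integral then yields a mean-field generating function that obeys the detailed fluctuation theorem. This construction is now part of a general macroscopic theory \cite{falasco}. Its mathematical counterparts are the large deviation principles for all-to-all jump processes \cite{dupuis,kraaij,patterson}, which MacLaurin has extended to graphs converging to a Lipschitz connectivity kernel \cite{maclaurin}.

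These limit theorems carry no error estimate. Estimates are available from control theory, because a cumulant generating function is the value of a control problem. For identical finite-state units with all-to-all coupling and a fixed duration, Cecchin obtained an error of order $N^{-1/2}$ per unit \cite{cecchin}. For diffusions on $d$-regular graphs, Jackson and Lacker obtained $1/d$ under convexity assumptions \cite{jackson}, which are not available when phases coexist. Even at equilibrium, the best bound known to us for all $d$-regular graphs and all temperatures is Augeri's $d^{-1/2}$ \cite{augeri}.

The main result of this paper is that the macroscopic theory holds without any symmetry, convexity or limiting network structure, with an error of order $\ln z/z$ per unit and per unit time. Here $z$ is the effective coordination number, equal to $d$ on a $d$-regular graph. For the systems of Ref.~\cite{herpich} the error is of order $\ln N/N$.

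At the \emph{microscopic level}, each unit has its own energies, rates and forces, and local detailed balance ties these together. At the \emph{mesoscopic level}, the few large eigenmodes of the coupling matrix replace the occupation numbers. Their dynamics is not closed, but correlations among the other modes cost more entropy than they can return. At the \emph{macroscopic level}, the state is a deterministic profile with one probability vector per unit. An action for such profiles gives the current statistics, the fluctuation theorem and the stochastic entropy.

Section~\ref{sec:dyn} defines the model and Sec.~\ref{sec:thermo} its thermodynamics. Section~\ref{sec:macro} states the error bound and derives its consequences. Section~\ref{sec:example} shows with an Ising model that the bound is sharp, and Sec.~\ref{sec:conclusion} concludes. The bound is proved in Appendices~\ref{app:static}--\ref{app:main}.

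\section{Stochastic Dynamics}\label{sec:dyn}

\subsection{Microscopic Description}

There are $N$ units $a$, each with $q$ states. A microstate is a vector $x=(x_1,\dots,x_N)\in\mathbb R^{Nq}$, where $x_a$ is the $i$th basis vector of $\mathbb R^q$ if unit $a$ is in state $i$. A \emph{profile} $m=(m_1,\dots,m_N)$ consists of $N$ probability vectors, so microstates are special profiles.

The network is a nonzero real symmetric matrix $J$ with
\begin{align}\label{eq:J}
J_{aa}=0,\qquad \sum_b|J_{ab}|\le1 .
\end{align}
The second condition keeps the energy extensive. We define
\begin{align}\label{eq:z}
z=\frac{N}{\sum_{a,b}J_{ab}^2}\ge1,\qquad \eta=\frac{\ln(1+z)}{z}.
\end{align}
A $d$-regular graph with weights $\pm1/d$ has $z=d$. The local fields and the energy are
\begin{align}\label{eq:E}
h_a(m)=\sum_bJ_{ab}m_b,\qquad
E_t(m)=\sum_am_a\cdot\Big[\epsilon_a(t)+\tfrac12U(t)h_a(m)\Big],
\end{align}
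with state energies $\epsilon_a(t)\in\mathbb R^q$ and a symmetric $q\times q$ pair potential $U(t)$. The energy of Ref.~\cite{herpich} is the case of identical units with $J_{ab}=1/N$ for $a\ne b$.

A \emph{channel} $c=(a,\nu,j\to i)$ is an allowed transition of unit $a$ caused by reservoir $\nu\in\{1,\dots,L\}$, whose inverse temperature is $\beta_c=\beta^{(\nu)}\ge0$. The reversed channel $\bar c$ is also allowed, and the channels of each unit connect all its states. We write $x_c=x_{a,j}$ and $m_c=m_{a,j}$ for the occupation of the departure state, and $s_c$ for the change of $x$ in the jump. The rate $k_c=k_c(t,h_a)$ obeys local detailed balance,
\begin{align}\label{eq:ldb}
\ln\frac{k_c}{k_{\bar c}}=-\beta_c(\Delta_c-f_c),\qquad
\Delta_c=[\epsilon_a+Uh_a]_i-[\epsilon_a+Uh_a]_j ,
\end{align}
with nonconservative forces $f_c=-f_{\bar c}$. Since $h_a$ does not depend on unit $a$, the quantity $\Delta_c$ equals both $E_t(x+s_c)-E_t(x)$ and $s_c\cdot\nabla E_t$. The master equation is
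\begin{align}\label{eq:me}
\partial_tp_t(x)=\sum_cx_c\big[k_{\bar c}\,p_t(x+s_c)-k_c\,p_t(x)\big].
\end{align}

We assume that one number $K$ bounds the following quantities, all continuous in time:
\begin{itemize}
\item $\ln k_c(t,h)$ and its first two $h$-derivatives on $|h|_1\le1$;
\item $\epsilon_a$, $U$ and their time derivatives;
\item $f_c$, $\beta^{(\nu)}$ and the counting fields introduced below.
\end{itemize}
Arrhenius and Glauber rates qualify, and $K$ need not be small. Throughout, $C$ and $\kappa$ denote large and small positive constants that depend only on $q$, $L$ and $K$. Their values may change between occurrences.

We call a function of the profile \emph{local} if
\begin{align}\label{eq:local}
F(m)=\sum_am_a\cdot F_a\big(h_a(m)\big),
\end{align}
where the $\mathbb R^q$-valued functions $F_a$ and their first two derivatives are bounded by such a constant. The energy and the escape rate $\sum_cx_ck_c$ are local.

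\subsection{Mesoscopic Description}

We let $J$ act on $\mathbb R^{Nq}$ through the unit index. Its operator and Frobenius norms then satisfy $\|J\|\le1$ and $\|J\|_F^2=qN/z$. For $0<\delta\le1$, let $\Pi$ project on the eigenvectors whose eigenvalues exceed $\delta$ in modulus. Its rank is
\begin{align}\label{eq:rank}
r\le qN/(z\delta^2).
\end{align}
The collective coordinates $\Pi x$ lie in an $r$-dimensional ball of radius $\sqrt N$. Choose a maximal set of their values $y$ with mutual distances larger than $\sqrt{N/z}$. The \emph{cells}
\begin{align}\label{eq:cells}
\mathcal C_y=\big\{x:\ |\Pi x-y|^2\le N/z\big\}
\end{align}
cover all microstates. Comparing volumes, their number is at most
\begin{align}\label{eq:R}
(1+2\sqrt z)^r\le e^{R},\qquad R=2q\delta^{-2}N\eta .
\end{align}
For all-to-all coupling and large $N$, $\Pi x$ encodes the occupation numbers. In general the cells take the place of the mesostates, and specifying one requires a subextensive amount of information when $z$ is large.

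\section{Stochastic Thermodynamics}\label{sec:thermo}

\subsection{Trajectory Observables}

Along a trajectory of duration $T$, the driving work, the nonconservative work and the energy exchanged through reservoir $\nu$ are
\begin{align}\label{eq:obs}
W_\lambda=\int_0^T\!dt\,(\partial_tE_t)(x(t)),\qquad
W_f^{(\nu)}=\sum_{\text{jumps by }\nu}f_c,\qquad
\delta E^{(\nu)}=\sum_{\text{jumps by }\nu}\Delta_c .
\end{align}
The heat is $Q^{(\nu)}=\delta E^{(\nu)}-W_f^{(\nu)}$ and the stochastic entropy is $-\ln p_t(x)$. Following Ref.~\cite{herpich}, we collect the currents in the vector
\begin{align}
\bm O=\Big(\beta^{(1)}W_\lambda,\ \{\beta^{(\nu)}W_f^{(\nu)}\},\ \{[\beta^{(1)}-\beta^{(\nu)}]\,\delta E^{(\nu)}\}\Big).
\end{align}
Unless stated otherwise, the system starts in the Gibbs state $e^{-\beta^{(1)}E_0}/Z_0$, where $Z_t=\sum_xe^{-\beta^{(1)}E_t(x)}$.

For a law $\rho$ with mean $m=\av{x}$, let $\pi=\bigotimes_am_a$ be the product of its marginals. We will use the entropy of the profile and the total correlation,
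\begin{align}\label{eq:SD}
S(m)=-\sum_{a,i}m_{a,i}\ln m_{a,i},\qquad
D=\KL(\rho\|\pi)=\sum_x\rho\ln\frac{\rho}{\pi}.
\end{align}
The Shannon entropy of $\rho$ is $S(m)-D$.

\subsection{Generating Functions}

The generating function is $G(\bm\gamma,T)=\av{e^{-\bm\gamma\cdot\bm O}}$, with real counting fields $\bm\gamma=(\gamma_\lambda,\{\gamma_f^{(\nu)}\},\{\gamma_E^{(\nu)}\})$. It belongs to a larger family of trajectory sums,
\begin{align}\label{eq:Z}
\mathcal Z=\sum_x\mu(x)\,e^{B_0(x)}\psi_0(x),\qquad
-\partial_t\psi_t(x)=V_t(x)\psi_t(x)+\sum_cx_cw_c\,\psi_t(x+s_c),\qquad \psi_T=e^{B_1}.
\end{align}
Here $B_0$, $B_1$ and $V_t$ are local, $V_t$ is continuous in time, and the weights $w_c(t,h_a)$ are as regular as the rates. The factor $\mu=\bigotimes_a\mu_a$ is any nonzero, nonnegative product weight, for instance a point mass. By the Feynman--Kac formula, $G=\mathcal Z/Z_0$ for $\mu\equiv1$, $B_0=-\beta^{(1)}E_0$, $B_1=0$ and
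\begin{align}\label{eq:tilt}
w_c=k_c\,e^{-\gamma_f^{(\nu)}\beta^{(\nu)}f_c-\gamma_E^{(\nu)}[\beta^{(1)}-\beta^{(\nu)}]\Delta_c},\qquad
V_t=-\sum_cx_ck_c-\gamma_\lambda\beta^{(1)}\partial_tE_t .
\end{align}

\section{Macroscopic Theory}\label{sec:macro}

\subsection{Macroscopic Fluctuations}

A \emph{path} consists of an absolutely continuous profile $m(t)$ and integrable fluxes $\phi_c(t)\ge0$ with $\dot m=\sum_c\phi_cs_c$. Its mean-field action is
\begin{align}\label{eq:A}
\mathcal A[m,\phi]={}&B_0(m(0))+B_1(m(T))-\sum_a\KL\big(m_a(0)\|\mu_a\big)\nonumber\\
&+\int_0^T\!dt\,\Big\{V_t(m)+\sum_c\phi_c\Big[1-\ln\frac{\phi_c}{m_c\,w_c(t,h_a(m))}\Big]\Big\}.
\end{align}
Terms with $\phi_c=0$ vanish, and the value $-\infty$ is allowed.

Our main result is the following. \emph{For every $N$, every network obeying Eq.~\eqref{eq:J}, every $T\ge0$ and every trajectory sum \eqref{eq:Z},}
\begin{align}\label{eq:main}
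\boxed{\;-C\,\frac{1+T}{z}\ \le\ \frac1N\Big(\ln\mathcal Z-\sup_{m,\phi}\mathcal A\Big)\ \le\ C\,(1+T)\,\frac{\ln(1+z)}{z}\;}
\end{align}
The proof is given in Appendices~\ref{app:static}--\ref{app:main}. It does not require the optimal path to be unique, stable or stationary. Critical points, coexisting phases and oscillating states are therefore included.

At $T=0$, Eq.~\eqref{eq:main} is an equilibrium statement,
\begin{align}\label{eq:Psi}
|\ln Z_t-\Psi_t|\le CN\eta,\qquad \Psi_t=\max_m\big[S(m)-\beta^{(1)}E_t(m)\big].
\end{align}
For $T>0$ we define the nonnegative cost of a path,
\begin{align}\label{eq:I}
\mathcal I[m,\phi]=\Psi_0+\beta^{(1)}E_0(m(0))-S(m(0))
+\int_0^T\!dt\sum_c\Big[\phi_c\ln\frac{\phi_c}{m_ck_c}-\phi_c+m_ck_c\Big],
\end{align}
with rates evaluated at $h_a(m)$. We define $\bm O[m,\phi]$ by replacing $x$ with $m$, and the jump sums with flux integrals, in Eq.~\eqref{eq:obs}. For the weights \eqref{eq:tilt} one has $\mathcal A=\Psi_0-\bm\gamma\cdot\bm O-\mathcal I$. Equations~\eqref{eq:main} and \eqref{eq:Psi} thus give
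\begin{align}\label{eq:G}
\Big|\frac1N\ln G(\bm\gamma,T)-\mathcal G(\bm\gamma,T)\Big|\le C(1+T)\,\eta,\qquad
\mathcal G=\frac1N\sup_{m,\phi}\big\{-\bm\gamma\cdot\bm O-\mathcal I\big\}.
\end{align}
Any initial law proportional to $\mu e^{B_0}$ can be treated in this way, by changing the initial term of $\mathcal I$.

Because the error is linear in $T$, it also controls stationary fluctuations. For time-independent parameters, let $\Lambda=\lim_{T\to\infty}T^{-1}\ln G$ be the dominant eigenvalue of the biased generator. The supremum of the time integral in Eq.~\eqref{eq:A} is subadditive in $T$, is bounded by $CNT$ in modulus, and differs from $N\mathcal G$ by at most $CN$. Hence $\mathcal G^s=\lim_{T\to\infty}\mathcal G/T$ exists, and
\begin{align}\label{eq:stat}
-\frac Cz\le\frac{\Lambda}{N}-\mathcal G^s\le C\eta,\qquad
\Big|\frac{\ln G}{NT}-\mathcal G^s\Big|\le C\Big(\eta+\frac1T\Big).
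\end{align}
For the second bound, note that $G$ and $e^{\Lambda T}$ are both averages of $\psi_0$, with respect to the initial law and the normalized left Perron vector. By Eq.~\eqref{eq:harnack}, $\ln\psi_0$ varies by at most $CN$ over all microstates, so $|\ln G-\Lambda T|\le CN$. The limits $T\to\infty$ and $z\to\infty$ may therefore be taken in either order or jointly.

\subsection{Detailed Fluctuation Theorem And Stochastic Entropy}

Quantities with a tilde refer to the backward process, which starts from the Gibbs state of $E_T$ and follows the reversed protocol. The reverse of a path is $\tilde m(t)=m(T-t)$, $\tilde\phi_c(t)=\phi_{\bar c}(T-t)$, and it has $\tilde{\bm O}=-\bm O$. Every path satisfies
\begin{align}\label{eq:rev}
\int_0^T\!dt\sum_c\phi_c\ln m_c=\int_0^T\!dt\sum_c\phi_c\ln m_{\bar c}+S(m(T))-S(m(0)).
\end{align}
To see this, differentiate $\sum_{a,i}(m_{a,i}+\theta)\ln(m_{a,i}+\theta)$ along the path, integrate, and let $\theta\downarrow0$ by monotone convergence. The chain rule also gives the first law $E_T(m(T))-E_0(m(0))=W_\lambda+\sum_\nu\delta E^{(\nu)}$. Combining both identities with Eq.~\eqref{eq:ldb},
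\begin{align}
\tilde{\mathcal I}[\tilde m,\tilde\phi]=\mathcal I[m,\phi]+\bm1\cdot\bm O[m,\phi]+\Psi_T-\Psi_0 .
\end{align}
Reversal is a bijection of paths, so taking the supremum in Eq.~\eqref{eq:G} yields
\begin{align}\label{eq:dft}
\mathcal G(\bm\gamma,T)=\tilde{\mathcal G}(\bm1-\bm\gamma,T)+(\Psi_T-\Psi_0)/N .
\end{align}
This is the macroscopic fluctuation symmetry of Ref.~\cite{herpich}, with $-\Psi_t/\beta^{(1)}$ as the free energy. It is exact on every finite network.

The stochastic entropy is also governed by Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:me}, $\psi_t=Z_0\,p_{T-t}$ solves Eq.~\eqref{eq:Z} with $w_c(t)=k_{\bar c}(T-t)$, $V_t=-\sum_cx_ck_c(T-t)$ and $B_1=-\beta^{(1)}E_0$. Taking $B_0=0$ and $\mu$ the point mass at $x$ gives $\mathcal Z=Z_0\,p_T(x)$. By Eq.~\eqref{eq:rev} and $S(x)=0$, the reverse of a path ending at $x$ has action $\Psi_0-\mathcal I[m,\phi]$. Therefore
\begin{align}\label{eq:entropy}
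\Big|-\ln p_T(x)-\inf_{m(T)=x}\mathcal I[m,\phi]\Big|\le C(1+T)N\eta\qquad\text{for every microstate }x.
\end{align}
The stochastic entropy of a microstate, typical or not, is thus the least cost of a mean-field path that ends in it. The same argument applies to any initial law proportional to the exponential of a local function.

\subsection{Mean-Field Dynamics, First And Second Law}

The integral in Eq.~\eqref{eq:I} vanishes exactly when $\phi_c=m_ck_c$. This gives the rate equation and, with Eq.~\eqref{eq:ldb}, its second law,
\begin{align}\label{eq:mf}
\dot{\bar m}=\sum_c\bar m_ck_cs_c,\qquad
\dot S-\sum_\nu\beta^{(\nu)}\dot Q^{(\nu)}=\sum_c\bar m_ck_c\ln\frac{\bar m_ck_c}{\bar m_{\bar c}k_{\bar c}}\ge0 .
\end{align}
For completeness we compare Eq.~\eqref{eq:mf} with the true averages by the relative entropy method \cite{yau,lacker}. Take any initial law, with total correlation $D_0$, and set $\bar m(0)=\av{x}_0$ and $\varepsilon=1/z+D_0/N$.

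For the physical rates, the rate variance $Y$ of Appendix~\ref{app:growth} is at most $C\av{|J(x-\av x)|^2}$. Equations~\eqref{eq:static1} and \eqref{eq:Ddot} then give $\dot D\le C(D+N/z)$, so $D_t\le e^{Ct}N\varepsilon$. Next apply Eq.~\eqref{eq:static1} to the local functions $v\cdot\sum_cx_ck_cs_c$ with $|v|_\infty\le1$. It shows that $\av{x}$ solves the rate equation up to an $\ell^1$ error $C(D+N/z)$. The rate equation is $\ell^1$-Lipschitz by Eq.~\eqref{eq:J}, so Gronwall's inequality gives
\begin{align}\label{eq:averages}
D_t+|\av{x}_t-\bar m(t)|_1\le Ce^{Ct}N\varepsilon .
\end{align}
The mean energy and the mean heat and work currents are averages of local functions, and so inherit this error. By the continuity of $-u\ln u$, the Shannon entropy and the integrated entropy production have errors at most $Ce^{Ct}N\varepsilon\ln(2+1/\varepsilon)$. The mean-field laws thus hold whenever $z$ is large and the initial correlations are subextensive. This includes a single initial microstate, for which equiprobability fails.

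\subsection{All-To-All Interactions}

For identical units and $J_{ab}=1/N$ we have $z=N^2/(N-1)$ and $h_a=\bar n-m_a/N$, where $\bar n=\sum_am_a/N$. Replace $h_a$ by $\bar n$ in the action. The restriction \eqref{eq:activity} applies to both versions, so their suprema differ by at most $C(1+T)$. At fixed $\bar n(t)$ the new action is concave and symmetric in the paths of the units. Averaging over units therefore cannot lower it, and homogeneous paths suffice.

Imposing the continuity equation with a multiplier and maximizing over the fluxes gives the Martin--Siggia--Rose action of Ref.~\cite{herpich}. That theory, read as this variational problem, is thus accurate to $C(1+T)\ln N/N$ per unit.

\section{Example}\label{sec:example}

We test the bound on an Ising model with spins $\sigma_a=x_{a,1}-x_{a,2}$. Its energy and flip rates are
\begin{align}
E=-\frac\lambda2\,\sigma\cdot J\sigma,\qquad k_a^{(\nu)}=e^{-\beta^{(\nu)}\lambda\sigma_a(J\sigma)_a}.
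\end{align}

First take any network and two reservoirs, with $\lambda=1$, $\beta^{(1)}=0$ and $\beta^{(2)}=1$. At $\gamma_E^{(2)}=1/2$ all weights $w_c$ equal one, and the biased generator is a symmetric matrix $-H$ with
\begin{align}\label{eq:H}
g\cdot Hg=\sum\Big[(g_+-g_-)^2+\big(e^{-h/2}g_+-e^{h/2}g_-\big)^2\Big].
\end{align}
The sum runs over pairs of microstates that differ in one spin $a$. The values of $g$ on the pair are $g_\pm$, and $h=(J\sigma)_a\in[-1,1]$.

Normalize $g$ so that $\rho=g^2$ is a probability, and let $\pi$ be uniform. Each bracket is a quadratic form with determinant $2\cosh h-2\ge h^2$ and trace at most $2+2\cosh1$. Hence $g\cdot Hg\ge\kappa\av{|J\sigma|^2}_\rho$. The logarithmic Sobolev inequality \eqref{eq:lsi}, applied to the first squares, gives $g\cdot Hg\ge\kappa\KL(\rho\|\pi)$.

Now write $|J\sigma|^2=N/z+\sigma\cdot A\sigma$, where $A$ is the off-diagonal part of $J^2$ and $\|A\|_F^2\le N/z$. Equation~\eqref{eq:hw2} with a large constant $\theta$ gives $\av{|J\sigma|^2}_\rho+C\KL(\rho\|\pi)\ge N/(2z)$. Together these bounds imply $H\ge\kappa N/z$. The initial law is uniform, so $G\le e^{-\kappa TN/z}$. In contrast, the path $m_{a,i}=\phi_c=1/2$ has $\mathcal I=0$ and $\bm O=0$, so $\mathcal G\ge0$. We conclude that
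\begin{align}\label{eq:sharp1}
\frac1N\ln G-\mathcal G\le-\kappa\,\frac Tz\qquad\text{on every network.}
\end{align}
The left side of Eq.~\eqref{eq:main} is therefore optimal in both $T$ and $z$. Moreover, the mean-field formula becomes exact for all our models along a sequence of networks \emph{if and only if} $z\to\infty$.

Second, take one reservoir with $\beta^{(1)}=1$ and divide the spins into groups of size $d$, with $J_{ab}=1/d$ inside each group. Drive the system to its critical point by $\lambda(t)=t$, with $T=1$. At $\bm\gamma=\bm1$, the Jarzynski equality \cite{jarzynski} gives $G=Z_1/Z_0$, and Eq.~\eqref{eq:dft} gives $\mathcal G=(\Psi_1-\Psi_0)/N$. For a profile with magnetizations $v_a$ we have $\frac12v\cdot Jv\le\frac12|v|^2\le N\ln2-S$. Thus $\Psi_1=\Psi_0$ and $\mathcal G=0$.

A Gaussian transformation and $\ln\cosh u\ge u^2/2-u^4/12$ show that each group contributes to $Z_1/Z_0$ the factor
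\begin{align}
\int\frac{du}{\sqrt{2\pi e}}\,e^{-u^2/2}\cosh^d\!\big(u/\sqrt d\big)
\ge\int\frac{du}{\sqrt{2\pi e}}\,e^{-u^4/(12d)}\ge\kappa\,d^{1/4}.
\end{align}
Consequently,
\begin{align}\label{eq:sharp2}
\frac1N\ln G-\mathcal G\ge\frac{\ln d-C}{4d},\qquad z=\frac{d^2}{d-1}.
\end{align}
The logarithm in Eq.~\eqref{eq:main} is therefore necessary. Choosing $d=N$ shows that this is so even for all-to-all interactions.

\section{Conclusion}\label{sec:conclusion}

We have shown that a large coordination number is exactly what the macroscopic stochastic thermodynamics of these systems requires. Identical units, all-to-all coupling and equiprobable microstates can all be given up, provided the occupation density is replaced by a profile. Table~\ref{tab:summary} lists the resulting estimates.

\begin{table}[h]
\begin{tabular}{|l|c|c|}\hline
Quantity & Order of the error bound per unit & Equation\\\hline
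Logarithm of the partition function & $\ln(1+z)/z$ & \eqref{eq:Psi}\\
Cumulant generating function & $(1+T)\ln(1+z)/z$ & \eqref{eq:G}\\
Its stationary growth rate & $\ln(1+z)/z$ & \eqref{eq:stat}\\
Stochastic entropy of any microstate & $(1+T)\ln(1+z)/z$ & \eqref{eq:entropy}\\
Fluctuation symmetry & exact & \eqref{eq:dft}\\\hline
\end{tabular}
\caption{Accuracy of the mean-field theory on an arbitrary network.}\label{tab:summary}
\end{table}

Equations~\eqref{eq:sharp1} and \eqref{eq:sharp2} show that the factors $T$ and $\ln z$ are each needed. They leave open whether their product can be replaced by their sum. Our assumptions exclude rates with a kink, such as Metropolis rates, and spin-glass couplings of size $z^{-1/2}$. Several earlier results are broader in these respects. Reference~\cite{maclaurin} allows Lipschitz rates and asymmetric couplings and proves a full large deviation principle. Reference~\cite{cecchin} allows more general costs, and the equilibrium bounds of Refs.~\cite{augeri,eldan} need no condition on row sums.

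We finish with the origins of the methods. Product trial dynamics are familiar from variational inference \cite{cohn}, and the control representation of biased trajectories is standard \cite{chetrite}. Covering a few collective coordinates is the method of nonlinear large deviations \cite{chatterjee}, with which Basak and Mukherjee obtained the equilibrium condition $z\to\infty$ \cite{basak}. Koehler, Lee and Risteski separated large eigenvalues from a high-temperature remainder in order to sample Ising models \cite{koehler}. The static estimates below are Hanson--Wright inequalities \cite{rudelson}, and the evolution of $D$ follows Yau's method \cite{yau}. The step added here is to constrain the collective coordinates softly, at a fixed time spacing. This keeps the biased rates bounded, and the entropic cost of correlations then absorbs all errors between the constraints. No factor exponential in $T$ arises.

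\appendix

\section{Derivation of the Static Correlation Bounds}\label{app:static}

Let $\pi$ be a product law with mean $m$, let $\xi=x-m$, and let $\rho$ be any law. We use the entropy inequality
\begin{align}\label{eq:ent}
\av F_\rho\le\KL(\rho\|\pi)+\ln\av{e^F}_\pi .
\end{align}
Hoeffding's lemma gives $\av{e^{v\cdot\xi}}_\pi\le e^{|v|^2/4}$, because $v_a\cdot x_a$ has range at most $\sqrt2|v_a|$. For a matrix with $\|B\|\le1$, put $v=B^\top g$ and average over a standard Gaussian vector $g$:
\begin{align}\label{eq:gauss}
\av{e^{|B\xi|^2/2}}_\pi\le\det\big(1-BB^\top/2\big)^{-1/2}\le e^{\|B\|_F^2/2}.
\end{align}
Rescaling and using Eq.~\eqref{eq:ent}, we find for every matrix $B$
\begin{align}\label{eq:hw1}
\av{|B\xi|^2}_\rho\le2\|B\|^2\,\KL(\rho\|\pi)+\|B\|_F^2 .
\end{align}

Next let $A$ have vanishing $q\times q$ diagonal blocks, and let $\theta\ge\|A\|$. If $P$ projects on a uniformly random subset of units, then $\xi\cdot A\xi$ is four times the average of $P\xi\cdot A(1-P)\xi$. For fixed $P$, integrate first over the selected units and then use Eq.~\eqref{eq:gauss}:
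\begin{align}
\av{e^{\pm P\xi\cdot A(1-P)\xi/\theta}}_\pi\le\av{e^{|A(1-P)\xi|^2/(4\theta^2)}}_\pi\le e^{\|A\|_F^2/(4\theta^2)}.
\end{align}
Equation~\eqref{eq:ent} then gives
\begin{align}\label{eq:hw2}
|\av{\xi\cdot A\xi}_\rho|\le4\theta\,\KL(\rho\|\pi)+\|A\|_F^2/\theta .
\end{align}

Now take $m=\av x_\rho$, so that $\KL(\rho\|\pi)=D$, and define the collective variance $X=\av{|\Pi\xi|^2}$. We claim that every local function obeys
\begin{align}\label{eq:static}
|\av F-F(m)|+\av{|J\xi|^2}\le C\Big[\delta D+\frac1\delta\Big(\frac Nz+X\Big)\Big],
\end{align}
with $C$ independent of $\delta$.

Write $J=J\Pi+J'$, where $\|J'\|\le\delta$. Equation~\eqref{eq:hw1} gives $\av{|J\xi|^2}\le X+2\delta^2D+qN/z$. In the Taylor expansion of $F$ about $m$, the linear terms average to zero, so
\begin{align}
\big|\av F-F(m)-\av{\xi\cdot\Gamma J\xi}\big|\le C\av{|J\xi|^2}.
\end{align}
Here $\Gamma$ is block diagonal, with bounded blocks $\nabla F_a(h_a(m))$. We split $\Gamma J$ into three parts.
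\begin{enumerate}
\item For $\Gamma J\Pi$, use $|\xi\cdot\Gamma J\Pi\xi|\le\delta|J\Gamma^\top\xi|^2+|\Pi\xi|^2/\delta$. By Eq.~\eqref{eq:hw1}, the average is at most $C\delta(D+N/z)+X/\delta$.
\item The diagonal blocks of $\Gamma J'$ contribute at most $C\sum_a|J'_{aa}|$. Since $J_{aa}=0$, this equals $C\sum_a|(J\Pi)_{aa}|$. The last sum is bounded by the trace norm of $J\Pi$, which is at most $\|J\|_F^2/\delta$.
\item The rest of $\Gamma J'$ has operator norm at most $C\delta$ and squared Frobenius norm at most $CN/z$. Equation~\eqref{eq:hw2} with $\theta=C\delta$ bounds its contribution by $C\delta D+CN/(z\delta)$.
\end{enumerate}
This proves Eq.~\eqref{eq:static}. For $\delta=1$ we have $\Pi=0$, and it becomes
\begin{align}\label{eq:static1}
|\av F-F(m)|+\av{|J\xi|^2}\le C(D+N/z).
\end{align}

\section{Derivation of the Bounds on the Growth of Correlations}\label{app:growth}

Consider any Markov process on our channels with rates $u_c(t,x)\in[1/M,M]$, piecewise continuous in time. The rates may depend on the whole microstate. Constants in this appendix may depend on $M$. Let $\rho_t$ be the law of the process and define
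\begin{align}\label{eq:proj}
m=\av x,\qquad\phi_c=\av{x_cu_c},\qquad\hat u_c=\phi_c/m_c,\qquad Y=\sum_c\av{x_c(u_c-\hat u_c)^2}.
\end{align}
Then $(m,\phi)$ is a path and $\hat u_c\in[1/M,M]$. The product law $\pi_t=\bigotimes_am_a(t)$ solves the master equation with rates $\hat u_c$. Both laws are positive for $t>0$, and $D$ and $X$ are continuous at $t=0$.

\emph{Total correlation.} Put $g=\sqrt{\rho/\pi}$ and $\theta_c=g(x+s_c)/g(x)$. The two master equations and $\ln\theta\le\theta-1$ give
\begin{align}\label{eq:Ddot}
\dot D&=\sum_c\big\langle x_c\big[2u_c\ln\theta_c-\hat u_c(\theta_c^2-1)\big]\big\rangle\nonumber\\
&\le\sum_c\big\langle x_c\big[2(u_c-\hat u_c)(\theta_c-1)-\hat u_c(\theta_c-1)^2\big]\big\rangle
\le2MY-\frac{\mathcal E}{2M},
\end{align}
where $\mathcal E=\sum_c\av{x_c[g(x+s_c)-g(x)]^2}_\pi$.

If all $m_{a,i}\ge\kappa$, then
\begin{align}\label{eq:lsi}
\KL(\rho\|\pi)\le q\kappa^{-2}\,\mathcal E .
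\end{align}
Indeed, for a single unit and $g\ge0$,
\begin{align}
\Big\langle g^2\ln\frac{g^2}{\av{g^2}}\Big\rangle\le\frac{\mathrm{Var}(g^2)}{\av{g^2}}\le\frac{(\max g-\min g)^2}{\kappa}.
\end{align}
Joining the two extremal states by fewer than $q$ channels bounds the right side by $q\kappa^{-2}\mathcal E$. Subadditivity of entropy under product laws extends this to $N$ units.

For $t\ge1$ we do have $m_{a,i}\ge\kappa$, because each unit is connected and its rates lie in $[1/M,M]$. Integrating Eq.~\eqref{eq:Ddot}, and using only $\mathcal E\ge0$ for $t<1$, we obtain
\begin{align}\label{eq:Dint}
\sup_{t\le T}D_t+\int_0^T\!D\,dt\le C\,\Xi,\qquad\Xi=D_0+\int_0^T\!Y\,dt .
\end{align}

\emph{Collective variance.} Define the bounded block-diagonal matrix $\hat U$ by $\hat Ux=\sum_cx_c\hat u_cs_c$. Since $\av\xi=0$,
\begin{align}
\dot X=2\Big\langle\Pi\xi\cdot\Big[\sum_cx_c(u_c-\hat u_c)s_c+\Pi\hat U\xi\Big]\Big\rangle+\sum_c\phi_c|\Pi s_c|^2 .
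\end{align}
The first vector in the bracket has mean square at most $CY$, because each unit has at most $Lq^2$ channels. By Eq.~\eqref{eq:hw1}, the second has mean square at most $C(D+r)$. The last sum is at most $C\,\mathrm{tr}\,\Pi=Cr$. Hence
\begin{align}\label{eq:Xdot}
\dot X\le X+C(Y+D+r).
\end{align}

\section{Derivation of the Uniform Bound on the Biased Rates}\label{app:harnack}

Fix $0<\tau\le1$. Let $t_1<\dots<t_\ell$ consist of the multiples of $\tau$ in $[0,T)$ together with $T$, so that $\ell\le2+T/\tau$. We insert factors $e^{-\chi_\alpha(x(t_\alpha))}$ into the trajectory sum, where each $\chi_\alpha$ changes by at most $\tau$ when one unit changes state. The choice $\chi_\alpha=0$ is allowed. Let $\psi_t(x)$ be the total weight of trajectories on $[t,T]$ that start at $x$, including the factors with $t_\alpha>t$. We show that
\begin{align}\label{eq:harnack}
|\ln\psi_t(x')-\ln\psi_t(x)|\le C\qquad\text{if $x$ and $x'$ differ in one unit,}
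\end{align}
with $C$ independent of $N$, $T$ and $\tau$.

As a reference, take independent units whose channels all fire at rate one. Relative to it, the logarithm of the weight of a trajectory is
\begin{align}\label{eq:weight}
\sum_{\rm jumps}\ln w_c+\int_t^T\!ds\,\Big(V_s+\sum_cx_c\Big)-\sum_{t_\alpha>t}\chi_\alpha+B_1 .
\end{align}
Let $\mathbb E_{t,x}$ be the normalized weighted average. Put $t'=\min(t+1,T)$, and let $n_b$ count the jumps of unit $b$ in $[t,t']$. Define $n^*=\sup_{t,x,b}\mathbb E_{t,x}n_b$. This is finite for given $N$ and $T$, since Eq.~\eqref{eq:weight} grows at most linearly in the number of jumps.

Fix a unit $a$ and condition on everything except its trajectory piece $\omega$ in $[t,t']$. The conditional law is $\mathsf Q\propto e^{F(\omega)}\mathsf P$. Here $F$ is the expression \eqref{eq:weight}, and $\mathsf P$ is the reference law of the unit, conditioned on its state at $t'$ if $t'<T$. Reference transition probabilities over unit time are at least $\kappa$, and the number of reference jumps is dominated by a Poisson variable of mean $qL$. Thus $\av{e^{\theta n_a}}_{\mathsf P}\le C_\theta$ for every $\theta$.

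Changing $\omega$ alters the term of each jump of unit $b\neq a$ in the window by at most $C|J_{ab}|$. It alters the time integral and $B_1$ by at most $C$, by Eq.~\eqref{eq:J}. It alters $\sum_\alpha\chi_\alpha$ by at most $\tau(2+1/\tau)\le3$. Subtract from $F$ its value on one piece with at most $q$ jumps. Then all pieces, whatever their starting state, satisfy
\begin{align}\label{eq:Fbound}
|F(\omega)|\le C_1\big[n_a(\omega)+\zeta\big],\qquad\zeta=1+\sum_b|J_{ab}|n_b ,
\end{align}
for a constant $C_1$. Note that $\mathbb E_{t,x}\zeta\le1+n^*$.

Jensen's inequality gives $\KL(\mathsf Q\|\mathsf P)\le\av F_{\mathsf Q}-\av F_{\mathsf P}$. The entropy inequality for $\theta n_a$ therefore yields
\begin{align}
(\theta-C_1)\av{n_a}_{\mathsf Q}\le C_\theta+2C_1\zeta .
\end{align}
Average over the conditioning and take the supremum over $t$, $x$ and $a$. With $\theta=3C_1+1$ this gives $n^*\le C$.

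Finally, let $x'$ differ from $x$ at unit $a$, and let $\mathsf P'$ be the corresponding reference law. Then
\begin{align}
\frac{\psi_t(x')}{\psi_t(x)}=\mathbb E_{t,x}\bigg[\varrho\,\frac{\av{e^F}_{\mathsf P'}}{\av{e^F}_{\mathsf P}}\bigg],
\end{align}
where $\varrho\ge\kappa$ is the ratio of the two reference transition probabilities, or $\varrho=1$ if $t'=T$. We have $\ln\av{e^F}_{\mathsf P'}\ge\av F_{\mathsf P'}$ and $\ln\av{e^F}_{\mathsf P}\le\av F_{\mathsf Q}$. Jensen's inequality and Eq.~\eqref{eq:Fbound} now give $\ln[\psi_t(x')/\psi_t(x)]\ge-C(1+n^*)$. Exchanging $x$ and $x'$ completes the proof of Eq.~\eqref{eq:harnack}.

\section{Derivation of the Error Bound}\label{app:main}

\subsection{Many-Body Variational Principle}

For a process with law $\rho_t$ and rates $u_c(t,x)$, define
\begin{align}
\mathbb A[\rho,u]=\av{B_0}_0+\av{B_1}_T-\KL(\rho_0\|\mu)
+\int_0^T\!dt\,\Big\langle V_t+\sum_cx_cu_c\Big[1-\ln\frac{u_c}{w_c}\Big]\Big\rangle .
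\end{align}
With $\theta_c=\psi_t(x+s_c)/\psi_t(x)$, Eq.~\eqref{eq:Z} gives
\begin{align}
\frac d{dt}\av{\ln\psi_t}=-\av{V_t}+\sum_c\av{x_c(u_c\ln\theta_c-w_c\theta_c)} .
\end{align}
Use $u\ln\theta-w\theta\le u\ln(u/w)-u$, integrate in time, and apply Eq.~\eqref{eq:ent} at $t=0$ with the weight $\mu$ in place of $\pi$. The result is
\begin{align}\label{eq:var}
\mathbb A[\rho,u]\le\ln\mathcal Z .
\end{align}
Equality holds for the \emph{driven process}, defined by $u_c=w_c\theta_c$ and $\rho_0\propto\mu e^{B_0}\psi_0$.

\subsection{Lower Bound}

For a path, let $n_a=\int_0^Tdt\sum_{c\in a}\phi_c$ be the activity of unit $a$. We first show that, for a suitable constant $C_2$, the supremum of $\mathcal A$ may be restricted to paths with
\begin{align}\label{eq:activity}
n_a\le C_2(1+T)\qquad\text{for all }a.
\end{align}
Given a path of finite action, freeze all units that violate this condition, by setting their fluxes to zero and $m_a(t)=m_a(0)$. For any $\theta$ we have $\phi[1-\ln(\phi/v)]\le-\theta\phi+ve^\theta$. Removing the flux terms of a frozen unit therefore raises $\mathcal A$ by at least $\theta n_a-Ce^\theta T$. By Eq.~\eqref{eq:J}, the terms $V_t$ and $B_1$ change by at most $C(1+T)$ per frozen unit. The flux terms of the remaining units change by at most $CC_2(1+T)$ per frozen unit. With $\theta=C+1$ and $C_2=C(1+e^\theta)$, the action does not decrease.

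For a path of finite action obeying Eq.~\eqref{eq:activity}, insert $\rho=\bigotimes_am_a$ and $u_c=\phi_c/m_c$ into Eq.~\eqref{eq:var}. This is legitimate because $\rho$ solves the master equation almost everywhere with integrable fluxes. By Eq.~\eqref{eq:static1} with $D=0$, the averages of $B_0$, $B_1$ and $V_t$ differ from their values at $m$ by at most $CN/z$. The field $h_a$ is independent of $x_a$, and Taylor's formula gives
\begin{align}
\big|\av{\ln w_c(t,h_a(x))}-\ln w_c(t,h_a(m))\big|\le C\sum_bJ_{ab}^2 .
\end{align}
Therefore
\begin{align}
|\mathbb A-\mathcal A|\le C(1+T)\frac Nz+C\sum_{a,b}n_aJ_{ab}^2\le C(1+T)\frac Nz ,
\end{align}
which proves the left inequality in Eq.~\eqref{eq:main}.

\subsection{Upper Bound}

Let $\delta$ be a constant to be fixed at the end, and use the time grid of Appendix~\ref{app:harnack} with $\tau=\delta^2$. Constants that depend on $\delta$ are written $C_\delta$. All others are independent of it.

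\emph{Selecting a mesoscopic history.} For a sequence of cells $\bm y=(y_1,\dots,y_\ell)$, let $\mathcal Z_{\bm y}$ be the trajectory sum with the penalties
\begin{align}
\chi_\alpha(x)=\tau\,\mathrm{dist}(x,\mathcal C_{y_\alpha}),
\end{align}
where dist is the least number of units that must change to reach the cell. Every trajectory has zero penalty for some $\bm y$, so $\mathcal Z\le\sum_{\bm y}\mathcal Z_{\bm y}$. By Eq.~\eqref{eq:R}, one sequence satisfies $\ln\mathcal Z_{\bm y}\ge\ln\mathcal Z-\ell R$.

Let $(\rho,u)$ be the driven process of this penalized sum, with the penalty at time zero included in $\rho_0$. By Eq.~\eqref{eq:harnack}, its rates lie in $[1/M,M]$ with $M$ independent of $\delta$. The calculation leading to Eq.~\eqref{eq:var}, now including the jumps of $\ln\psi_t$ at the grid times, gives $\ln\mathcal Z_{\bm y}=\mathbb A[\rho,u]-\sum_\alpha\av{\chi_\alpha}$. Since $\chi_\alpha\ge0$ and $\mathbb A\le\ln\mathcal Z$, we obtain both
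\begin{align}\label{eq:select}
\ln\mathcal Z\le\mathbb A[\rho,u]+\ell R\qquad\text{and}\qquad\sum_\alpha\av{\chi_\alpha}\le\ell R .
\end{align}
Note that $\ell R\le C_\delta(1+T)N\eta$.

\emph{Bounding the collective variance.} Equation~\eqref{eq:cells} implies $|\Pi x-y|^2\le2N/z+4\,\mathrm{dist}(x,\mathcal C_y)$. A variance is at most the mean square distance from any fixed point, so
\begin{align}\label{eq:Xgrid}
\sum_\alpha X_{t_\alpha}\le\frac{2\ell N}z+\frac{4\ell R}\tau\le C_\delta(1+T)N\eta .
\end{align}
On each grid interval, Eq.~\eqref{eq:Xdot} gives $X_t\le eX_{t_\alpha}+C\int_{t_\alpha}^{t_{\alpha+1}}(Y+D+r)\,dt$. Integrate over the interval and sum over $\alpha$. With Eqs.~\eqref{eq:rank} and \eqref{eq:Dint},
\begin{align}\label{eq:Xint}
\int_0^T\!X\,dt\le C\tau\,\Xi+C_\delta(1+T)N\eta .
\end{align}

\emph{Comparing the two actions.} Let $(m,\phi)$ be the path \eqref{eq:proj}, and put $b_c=\ln w_c(t,h_a(x))-\ln w_c(t,h_a(m))$. Since $\KL(\rho_0\|\mu)=D_0+\sum_a\KL(m_a(0)\|\mu_a)$, we have the identity
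\begin{align}\label{eq:diff}
\mathbb A-\mathcal A={}&-D_0+\big[\av{B_0}_0-B_0(m(0))\big]+\big[\av{B_1}_T-B_1(m(T))\big]\nonumber\\
&+\int_0^T\!dt\,\Big\{\av{V_t}-V_t(m)-\sum_c\Big\langle x_cu_c\ln\frac{u_c}{\hat u_c}\Big\rangle
+\sum_c\av{x_c(u_c-\hat u_c)b_c}+\sum_c\hat u_c\av{x_cb_c}\Big\}.
\end{align}
We bound the three sums in turn.
\begin{enumerate}
\item The first is at least $Y/(2M)$, because $u\ln u$ has second derivative at least $1/M$ on $(0,M]$ and $\av{x_c(u_c-\hat u_c)}=0$.
\item The second is at most $Y/(4M)+M\sum_c\av{b_c^2}\le Y/(4M)+C\av{|J\xi|^2}$.
\item The third equals $\av F-F(m)$ for the local function $F=\sum_cx_c\hat u_c\ln w_c$.
\end{enumerate}
Equation~\eqref{eq:static} now applies to all remaining terms of Eq.~\eqref{eq:diff}:
\begin{align}
\mathbb A-\mathcal A\le-\frac{\Xi}{4M}+C\delta\Big(D_0+D_T+\int_0^T\!D\,dt\Big)
+\frac C\delta\Big[(1+T)\frac Nz+X_0+X_T+\int_0^T\!X\,dt\Big].
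\end{align}
Inserting Eqs.~\eqref{eq:Dint}, \eqref{eq:Xgrid} and \eqref{eq:Xint}, with $\tau/\delta=\delta$, gives
\begin{align}
\mathbb A-\mathcal A\le-\Big(\frac1{4M}-C\delta\Big)\Xi+C_\delta(1+T)N\eta .
\end{align}
Neither $M$ nor $C$ depends on $\delta$. We can therefore fix $\delta$, as a function of $q$, $L$ and $K$ alone, so that the first term is nonpositive. With Eq.~\eqref{eq:select} this yields $\ln\mathcal Z\le\mathcal A[m,\phi]+C(1+T)N\eta$, which is the right inequality in Eq.~\eqref{eq:main}.

\end{document}
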